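\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}
\newcommand{\alp}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lrg}{\mathtt{large}}

\title{Regular cost functions:\\the exponent of a domination over words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
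Colcombet proved that domination is decidable for cost monadic logic over finite words: one can tell whether one definable function is bounded by some function of another. We determine the growth of the best such bound, for the whole logic. It is always $n^{\theta+o(1)}$, and $\theta$ can be computed from the two sentences to any precision. The exponents that occur are exactly the non-negative reals computable in elementary time. The term $o(1)$ is at most the reciprocal of an iterated logarithm, and no fixed number of iterations suffices.

The upper bounds come from a rescaling theorem, which does not need the positivity restriction of cost monadic logic. If cardinalities are compared with powers of $N$, in either direction and under arbitrary quantifiers, then satisfiability is the same for all large $N$, up to an arbitrarily small change of the exponents.
\end{abstract}

\section{Introduction}

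A sentence $\varphi$ of cost monadic logic defines a function $\sem\varphi$ from finite words to $\mathbb N\cup\{\infty\}$. It \emph{dominates} a sentence $\psi$ if the quantity
\[
\sup\{\sem\psi(u)~:~\sem\varphi(u)\leq n\}
\]
is finite for all $n$. The main theorem of Colcombet's paper \cite{Col13} is that this property is decidable. The present paper makes that theorem quantitative, by finding how the supremum grows with $n$.

\subsection{Related works.}

The theory of regular cost functions \cite{Col13} unifies the limitedness results of Hashiguchi, Leung, Simon and Kirsten. Its decision procedure has been carried over to finite trees \cite{CL10} and, for the weak logic, to infinite trees \cite{VB11}. Over finite words it has been extended to magnitude monadic logic \cite{Mag13}, which has several bound variables. These results concern the existence of bounds, and do not separate $n$ from $n^2$.

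Finer comparisons have been studied for weighted automata. Exact comparison is undecidable \cite{Krob}. Colcombet and Daviaud \cite{CD13} compare distance automata up to a factor $1+\eps$, and Daviaud, Purser and Tcheng \cite{DPT25} decide affine domination between max-plus automata. The work closest to ours is by Colcombet, Daviaud and Zuleger \cite{CDZ14}. They show that the greatest length of a word to which a max-plus automaton gives value at most $n$ is, when always finite, $\Theta(n^\theta)$ for a computable rational $\theta$. These automata correspond to sentences with a single block of quantifiers above the cardinality test. We allow any alternation of quantifiers, and we show that both the rationality and the $\Theta$ are then lost.

Exact comparison of cardinalities makes monadic logic undecidable over finite words; see \cite{Bes13}. Loosening the comparisons is an idea used by Dreier and Rossmanith \cite{DR21} and by Dreier, Ganian and Hamm \cite{DGH23} for evaluating a formula on a given graph. We use it for satisfiability, and on a logarithmic scale.

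Our proofs borrow several ideas. Rulers resemble the clocks of \cite{CKL10}, and counters constrained from both sides appear in \cite{BC06}. Removing shortest paths one after the other from a graph of bounded width is a technique of metric embedding \cite{AFGN18,SSS19}. Lemma~\ref{lem:colours} is in the spirit of the decompositions of polynomial height in \cite{BP10}. The lower bound codes vectors by lengths of blocks, as in \cite{BPT16}, and uses nested lists in the manner of Stockmeyer \cite{Sto74}.

\subsection{Survey of the results.}

\noindent\emph{The exponent.} Every domination has an exponent, which can be approximated effectively (Theorem~\ref{thm:main}).
\medskip

\noindent\emph{Optimality.} One would hope for a bound $\Theta(n^\theta)$ with $\theta$ rational. This is false. Numbers such as $\sqrt2$ and $\pi$ are exponents, and both the class of exponents and the form of the error term in Theorem~\ref{thm:main} are exact (Theorem~\ref{thm:sharp}).
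\medskip

\noindent\emph{Rescaling.} A sentence with arbitrary tests $|X|\leq N^a$ and $|X|>N^a$ that has a model for one large $N$ has approximate models for all large $N$ (Theorem~\ref{thm:rescale}). Hence approximate satisfiability is decidable without any positivity assumption.

\subsection{Content of this paper.}

Section~\ref{sec:logic} states the results and reduces the main theorem to the rescaling theorem. Section~\ref{sec:model} introduces automata and grammars for which rescaling is a pumping argument. Section~\ref{sec:complement} shows that these automata can be approximately complemented, and deduces the rescaling theorem. Section~\ref{sec:sharp} proves optimality. Section~\ref{sec:conclusion} discusses the scope of the results.

\section{Logic}\label{sec:logic}

We set $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$, and write $\log^{(k)}$ for the inverse of $\exp_k$. A real number is \emph{elementary} if, for some $k$, a rational within $2^{-j}$ of it can be computed from $j$ in time $O(\exp_k(j))$.

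\subsection{Cost monadic logic and optimal corrections}

Words are viewed as finite linear orders with a predicate for each letter. \emph{Cost monadic logic} is monadic second-order logic with extra atoms $|X|\leq N$, which may only occur under an even number of negations. For a sentence $\varphi$, the value $\sem\varphi(u)$ is the least $N\in\mathbb N$ for which $u$ satisfies $\varphi$, or $\infty$ if there is none. The \emph{optimal correction} of a pair of sentences is
\[
F_{\varphi,\psi}(n)=\sup\bigl(\{1\}\cup\{\sem\psi(u)~:~\sem\varphi(u)\leq n\}\bigr).
\]
Our starting point is the following result.

\begin{theorem}[Colcombet \cite{Col13}]\label{thm:colcombet}
It is decidable whether $\varphi$ dominates $\psi$ over finite words. If it does, $F_{\varphi,\psi}$ is bounded by a polynomial.
\end{theorem}

The first assertion is Theorem~2.1 of \cite{Col13}. The second holds because each construction in its proof has a polynomial correction; see Sections~1.1 and~4 there. We can now state our main result and its converse.

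\begin{theorem}\label{thm:main}
Let $\varphi$ dominate $\psi$ over finite words. There are an elementary real $\theta\geq0$ and an integer $k$ such that, for all large $n$,
\[
n^{\theta-1/\log^{(k)}n}~\leq~F_{\varphi,\psi}(n)~\leq~n^{\theta+1/\log^{(k)}n}.
\]
Given $\varphi$, $\psi$ and a rational $\eps>0$, one can compute a rational within $\eps$ of $\theta$.
\end{theorem}

We call $\theta$ the \emph{exponent} of the domination.

\begin{theorem}\label{thm:sharp}
Every elementary real $\theta\geq0$ is the exponent of a domination. If $\theta>0$, then for each $k\geq1$ the sentences can be chosen so that $F_{\varphi,\psi}(n)\leq n^{\theta-1/\log^{(k)}n}$ for all large $n$.
\end{theorem}

\subsection{Scaled monadic logic}

A \emph{scaled formula} is built with $\wedge$, $\vee$, $\exists X$ and $\forall X$ from the usual monadic atoms, their negations, and the atoms
\[
|X|\leq N^a\qquad\text{and}\qquad|X|>N^a\qquad(a\in\mathbb R).
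\]
First-order variables are treated as singletons. An atom has length $1$, whatever its exponent. The negation of a scaled formula is a scaled formula of the same length, obtained by duality. Formulas are evaluated \emph{at} a real $N\geq2$. The \emph{relaxation} $\chi^\eps$ of $\chi$ replaces each $|X|\leq N^a$ by $|X|\leq N^{a+\eps}$, and each $|X|>N^a$ by $|X|>N^{a-\eps}$.

\begin{theorem}[rescaling]\label{thm:rescale}
There is an integer $\kappa$ with the following property. Let $\chi$ be a scaled sentence whose length and alphabet size are at most $\ell$, and whose exponents lie in $[-A,A]$, where $A\geq1$. Let $0<\eps\leq1$ and
\[
N_0(A,\eps)=\exp_{\kappa\ell}(A+1/\eps).
\]
If $\chi$ is satisfiable at some $N\geq N_0(A,\eps)$, then $\chi^\eps$ is satisfiable at every $N'\geq N_0(A,\eps)$.
\end{theorem}

For an integer $N$ and rational exponents, a scaled sentence is effectively an ordinary monadic sentence, so its satisfiability is decidable. Testing $\chi^{\eps/2}$ at one integer above $N_0(A+1,\eps/2)$ gives the following.

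\begin{corollary}\label{cor:gap}
There is an algorithm that takes a scaled sentence $\chi$ with rational exponents and a rational $\eps>0$, and always halts. It accepts if $\chi$ is satisfiable at arbitrarily large $N$. It accepts only if $\chi^\eps$ is satisfiable at all large $N$.
\end{corollary}

\subsection{Computing exponents using rescaling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $F=F_{\varphi,\psi}$ and $\lambda(n)=\log_nF(n)$. By Theorem~\ref{thm:colcombet}, $\lambda$ is bounded on $[2,\infty)$ by some $B$. Let $\chi_a$ be the scaled sentence $\varphi(N)\wedge\neg\psi(N^a)$. Then $\chi_a^\eps$ holds in $u$ at $N$ if and only if $\sem\varphi(u)\leq N^{1+\eps}$ and $\sem\psi(u)>N^{a-\eps}$.

Search for an integer $A\geq1$ such that $\chi_A^1$ is unsatisfiable at $N_0(A,1)$. The search ends, since any $A\geq2B+1$ works. By Theorem~\ref{thm:rescale}, $\lambda(n)\leq A$ for all $n\geq N_0(A,1)$.

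Let $n,n'\geq N_0(A,\eps)^2$. If $0\leq a<\lambda(n)$, then $\chi_a$ is satisfiable at $n$. So $\chi_a^\eps$ is satisfiable at $n'^{\,1/(1+\eps)}$, and $\lambda(n')\geq(a-\eps)/(1+\eps)\geq a-(A+1)\eps$. By symmetry, and since $\lambda\geq0$,
\[
|\lambda(n)-\lambda(n')|\leq(A+1)\eps .
\]
Hence $\lambda$ has a limit $\theta$, and $|\lambda(n)-\theta|\leq(A+1)\eps$ for $n\geq N_0(A,\eps)^2$. This gives the error term with $k=\kappa\ell+1$.

To approximate $\theta$, it suffices to compute $F(n)$ for one such integer $n$. For this, test the satisfiability of $\varphi(n)\wedge\neg\psi(M)$ for all integers $M\leq n^A$. The atoms have automata with $O(n^A)$ states. For fixed $\varphi$ and $\psi$, the classical translation into automata adds a fixed number of exponentials. Thus $\theta$ is elementary.
\end{proof}

\section{The combinatorial model: ruled automata}\label{sec:model}

This section and the next prove Theorem~\ref{thm:rescale}. Truth in the empty word depends neither on $N$ nor on the exponents, so we only consider languages of non-empty words. Finite automata are non-deterministic.

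We shall meet several kinds of devices $\mathcal X$. Each defines languages $L_\eta(\mathcal X,N)$ that increase with a tolerance $\eta\geq0$. For a formula, $L_\eta(\chi,N)$ is the set of words satisfying $\chi^\eta$ at $N$, with free variables coded in the alphabet. We say that $\mathcal Y$ \emph{$\eps$-approximates} $\mathcal X$, with parameters $\eta\in(0,1]$ and $N_0$, if for all $N\geq N_0$,
\[
L_0(\mathcal X,N)\subseteq L_0(\mathcal Y,N)\qquad\text{and}\qquad L_\eta(\mathcal Y,N)\subseteq L_\eps(\mathcal X,N).
\]
The \emph{size} of a device is a common upper bound on its exponents and on the number of its letters, states and other components. A quantity is \emph{elementary} if it is at most $\exp_c(s+1/\eps)$, where $s$ is the size of the input and $c$ is an absolute constant. A construction has \emph{elementary bounds} if the size of its output, $1/\eta$ and $N_0$ are elementary. We always take $0<\eps\leq1$.

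\subsection{Ruled automata}

\begin{definition}
A \emph{ruler} is a triple $(Y,Z,a)$, where $Y$ and $Z$ are sets of letters and $a\geq0$. Its \emph{period} is $N^a$, and its \emph{marks} in a word are the positions with a letter in $Z$. Cutting the word after each mark yields \emph{complete cells}, followed by a last cell that has no mark and may be empty. The word is \emph{$(N,\eta)$-correct} if each cell has at most $2N^{a+\eta}$ letters from $Y$, and each complete cell has at least $N^{a-\eta}$.

A \emph{ruled automaton} $\cA$ over $\alp$ consists of a finite automaton and finitely many rulers, all over some alphabet $\alp\times\Gamma$. A word over $\alp\times\Gamma$ is an \emph{annotation} of its projection to $\alp$. It is \emph{$(N,\eta)$-valid} if it is accepted and is $(N,\eta)$-correct for all rulers. The language $L_\eta(\cA,N)$ consists of the words that have such an annotation.
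\end{definition}

To \emph{put a ruler on} a set of positions is to record this set and the marks by two bits of the annotation. The \emph{canonical} marking marks every $\lceil N^a\rceil$-th position of the set, and is $(N,0)$-correct. Rulers let a finite automaton estimate cardinalities in all factors at once.

\begin{fact}\label{fact:ruler}
In an $(N,\eta)$-correct word, a factor with at most one mark has at most $4N^{a+\eta}$ letters from $Y$. A factor with at least two marks has at least $N^{a-\eta}$.
\end{fact}

\subsection{Counting grammars}

The cells of different rulers may overlap arbitrarily. We now replace them by a nested structure.

\begin{definition}
A \emph{counting grammar} $\cG$ has a finite ordered set of non-terminals. Letters and non-terminals are its \emph{symbols}. Each non-terminal $X$ has finitely many \emph{rules}. A rule consists of a regular language $K$ of non-empty words over the letters and the non-terminals before $X$, and of bounds. For each symbol $X'$ there is at most one bound $|W|_{X'}\geq N^a$ and at most one bound $|W|_{X'}\leq N^b$, with $a,b\geq0$.

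At tolerance $\eta$, the rule rewrites $X$ into any $W\in K$ that meets the bounds relaxed by a factor $N^\eta$. The words derived from $X$ form $L_\eta(X,N)$. The language $L_\eta(\cG,N)$ is that of the last non-terminal.
\end{definition}

\begin{lemma}\label{lem:grammar}
Every ruled automaton is $\eps$-approximated by a counting grammar, with elementary bounds.
\end{lemma}

\begin{proof}
It is enough to generate the annotations, since further rules can project each letter. Let the rulers be $(Y_i,Z_i,a_i)$ for $i=1,\dots,r$, and let $\mu$ be the morphism to the transition monoid of the automaton. Set $\eta=\eps/(7r+7)$ and $m=N^\eta$. The \emph{order} of $x\in\mathbb N$ is $\ord x=\lfloor\log_mx\rfloor$, with $\ord0=-\infty$. The value $-\infty$ is at distance $0$ from itself and at infinite distance from the reals.

For a word $v$, let $S(v)$ be the set of rulers having a mark in $v$. The \emph{$i$-head} of $v$ is its number of $Y_i$-letters up to and including the first $i$-mark. The \emph{$i$-tail} is the number after the last $i$-mark. If $i\notin S(v)$, both are the total number of $Y_i$-letters. An \emph{inner $i$-cell} extends from just after an $i$-mark to the next one.

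The \emph{type} of $v$ lists $\mu(v)$, $S(v)$, and the orders $h_i$ and $t_i$ of its heads and tails. In a factor of an $(N,0)$-correct word, these orders are at most $a_i/\eta+1$. As non-terminals we take all lists $(s,S,(h_i,t_i)_i)$ within these limits, with $h_i=t_i$ for $i\notin S$, ordered by $|S|$. Letters have their own types. We choose $N_0$ so that $m$ exceeds $4$ and the number of symbols.

\smallskip\noindent\emph{The rules.}
The non-terminal $X=(s,S,(h_i,t_i)_i)$ rewrites into the words $W$, over letters and over non-terminals whose set is strictly included in $S$, that satisfy three conditions.
\begin{enumerate}
\item[(G1)] The monoid elements of $W$ have product $s$. The sets of $W$ have union $S$, and so do the sets of any three consecutive symbols.
\item[(G2)] Let $i\in S$. By (G1), the $i$-head, the $i$-tail, and the count of each inner $i$-cell that is not inner to one symbol are sums of at most four heads or tails of consecutive symbols. The terms of each sum can be read from $W$. The largest order listed for these terms must be within $2$ of $h_i$, $t_i$ and $a_i/\eta$ respectively.
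\item[(G3)] For $i\notin S$, the order $h_i$ is within $2$ of $\max_{X'}\bigl(\ord|W|_{X'}+h_i(X')\bigr)$.
\end{enumerate}
Conditions (G1) and (G2) are regular. Condition (G3) involves only the symbols $X'$ with $h_i(X')\neq-\infty$ for some $i\notin S$, and it bounds their orders $e=\ord|W|_{X'}$. We make one rule for each admissible choice of these orders. The rule forbids $X'$ if $e=-\infty$, and otherwise has the bounds $m^e\leq|W|_{X'}\leq m^{e+1}$.

Finally, a start symbol rewrites into each type such that $s$ is accepting, $t_i\leq a_i/\eta+1$ for all $i$, and $|h_i-a_i/\eta|\leq1$ for all $i\in S$.

\smallskip\noindent\emph{First inclusion.}
We show by induction on $|S(v)|$ that each factor $v$ of an $(N,0)$-correct word is derived from its type. If $S(v)$ is empty, cut $v$ into letters. Otherwise write greedily $v=v_1z_1\cdots v_kz_kv_{k+1}$, where the $z_j$ are letters, $S(v_j)\neq S(v)$ and $S(v_jz_j)=S(v)$. Omit the empty pieces. The word $W$ of the letters and types of the pieces satisfies (G1). It satisfies (G2) and (G3) because a sum of at most $m$ terms lies between its largest term and $m$ times that term. For (G3) we first group the pieces by symbol. An $(N,0)$-valid word has a type allowed by the start symbol.

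\smallskip\noindent\emph{Second inclusion.}
Let $v$ be derived from $X$ at tolerance $\eta$. Then $\mu(v)$ and $S(v)$ are as listed. We claim that $\log_m$ of each head, tail and inner cell count is within $6(|S|+1)$ of $h_i$, $t_i$ and $a_i/\eta$ respectively. By induction, the symbols of $W$ have error at most $6|S|$. A sum in (G2) adds at most $3$ to the error. In (G3), $\log_m|W|_{X'}$ lies in $[e-1,e+2]$, so the sum adds at most $5$. This proves the claim. For the start symbol all errors are at most $7(r+1)$, and hence $v$ is $(N,\eps)$-valid.
\end{proof}

\subsection{Rescaling a grammar}

The next lemma uses the decomposition into cycles behind Parikh's theorem \cite{Par66}.

\begin{lemma}\label{lem:pump}
For each counting grammar $\cG$ and each $\eps$ there is an elementary $N_0$ such that, for all $N,N'\geq N_0$, if $L_0(\cG,N)$ is non-empty then so is $L_\eps(\cG,N')$.
\end{lemma}

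\begin{proof}
Suppose a rule allows $W$ at $N$ with tolerance $0$. We find a word $W'$, using the same symbols, that the rule allows at $N'$ with tolerance $\eps$. The lemma follows by induction on the non-terminals.

Let the automaton of the rule have $s$ states. An accepting run on $W$ decomposes into simple cycles and an accepting run of length at most $s^2$ that visits the same states. Let $C$ be $s^2$ plus the total length of all simple cycles of the automaton. For a symbol $X$ occurring in $W$, let $k_X$ be the maximum of $1$ and the multiplicities of the cycles containing $X$. Then $k_X\leq|W|_X\leq Ck_X$.

Let $N'=N^\lambda$, and replace each multiplicity $k$ by $\lceil k^\lambda\rceil$. This gives an accepted word $W'$ with the same symbols and with $k_X^\lambda\leq|W'|_X\leq2Ck_X^\lambda$. So $\log_N|W|_X$ and $\log_{N'}|W'|_X$ differ by at most $\log_{N_0}(2C)$. Take $N_0=(2C)^{1/\eps}$.
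\end{proof}

\section{Closure under complement}\label{sec:complement}

\subsection{Filters}

To complement a device, we need an annotation that certifies the absence of a run. In order to proceed by induction, we ask for a certificate that serves for all factors simultaneously.

\begin{definition}
An \emph{$\eps$-filter} for a device $\mathcal X$ consists of a ruled automaton $\cB$, a finite automaton $\cD$ over its annotated alphabet, and parameters $\eta\in(0,1]$ and $N_0$, such that for all $N\geq N_0$:
\begin{enumerate}
\item[(F1)] in every $(N,\eta)$-valid annotation, $\cD$ accepts each factor whose projection is in $L_0(\mathcal X,N)$;
\item[(F2)] every word has an $(N,0)$-valid annotation in which each factor accepted by $\cD$ has its projection in $L_\eps(\mathcal X,N)$.
\end{enumerate}
\end{definition}

A \emph{counting automaton} $\cC$ is a finite automaton with disjoint sets of states $Q_1,\dots,Q_d$. Each $\gamma\leq d$ may have a lower bound $\lo_\gamma$ and an upper bound $\hi_\gamma$, both of the form $N^a$ with $0\leq a\leq A$, where $A\geq1$. A word is in $L_\eta(\cC,N)$ if it has an accepting run whose numbers of visits to the sets $Q_\gamma$ meet the bounds relaxed by $N^\eta$. The state before the first letter is not counted.

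\begin{theorem}\label{thm:filter}
A counting automaton with $w$ states has an $\eps$-filter in which $\cD$ has at most $(2^{d+1}wA/\eps)^{O(1)}$ states. The other parameters, including the size of $\Gamma$, are elementary in $w$, $d$, $A$ and $1/\eps$, independently of the input alphabet.
\end{theorem}

The polynomial dependence on $w$ matters, because we shall apply the theorem once for each non-terminal of a grammar.

\subsection{Cheap paths in layered graphs}

In a \emph{layered graph}, the vertices are divided into a finite sequence of layers, and each edge goes from a layer to the next one. Vertices have non-negative costs, and the cost of a path is the sum over its vertices. A single vertex is a path. Two paths are \emph{equivalent} if they have the same first vertex and the same last vertex.

Suppose the layers have at most $w$ vertices, a number $t$ is fixed, and each edge carries a set of colours. A path is \emph{coloured} if it is a single vertex of cost at most $t$, or if its edges split into between $1$ and $2w+1$ consecutive stretches, each with a common colour.

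\begin{lemma}\label{lem:colours}
The edges can be given sets of colours, from a palette of size $8w^2$, so that every coloured path has cost at most $6wt$ and every path of cost at most $t$ is equivalent to a coloured path.
\end{lemma}

\begin{proof}
Call a path \emph{cheap} if its cost is at most $t$. We build a tree of intervals of layers. The root contains all layers, and the leaves are single layers. An inner node $I$ of depth $j$ comes with $j$ vertex-disjoint cheap paths spanning it, called its \emph{spines}.

We cut $I$ into children from left to right. The next child is the longest subinterval that starts at the current layer and is spanned by a cheap path avoiding the spines. If there is none, it is the current layer alone. A child with several layers takes as spines this path and the restrictions of the spines of $I$. Thus inner nodes have depth at most $w$. By maximality:
\begin{itemize}
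\item[($\star$)] a cheap path that spans a child of $I$ and the following layer of $I$ meets a spine of $I$ in these layers.
\end{itemize}

We define subgraphs called \emph{patches}. Each spine is a patch. There is also a patch for each child $C$ that is not a first child, and each vertex $v$ in the first layer of $C$. It is the union of two trees of cheapest paths. One leads to $v$ from the vertices of the preceding child that have a cheap path to $v$. The other leads from $v$ to the vertices of $C$ and of the following child that $v$ reaches by a cheap path. Every path in a patch has cost at most $2t$.

Each patch occupies an interval of layers, and each layer meets at most $4w(w+1)\leq8w^2$ patches. So we can colour the patches with $8w^2$ colours in such a way that patches of the same colour share no layer. An edge receives the colours of the patches containing it. A stretch with a common colour stays in one patch, so coloured paths have cost at most $2t(2w+1)\leq6wt$.

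Let $\pi$ be a cheap path with at least one edge. Let $I$ be the deepest node containing its layers, with children $C_1,C_2,\dots$, and let $\pi$ end in $C_b$. We start at the first vertex of $\pi$. Suppose we are at a vertex of $\pi$ in $C_i$, with $i<b$, and let $P$ be the patch of the vertex at which $\pi$ enters $C_{i+1}$. If $b\leq i+2$, we finish inside $P$. Otherwise, by ($\star$), $\pi$ meets a spine in $C_{i+1}$ or $C_{i+2}$. We go to that vertex inside $P$, and follow the spine to the last vertex before $C_b$ that it shares with $\pi$. We then repeat. No spine is used twice, so there are at most $2w+1$ stretches.
\end{proof}

\subsection{Certifying counts: the proof of Theorem~\ref{thm:filter}}

Set
\[
\eta=\frac{\eps}{20w^2+3},\qquad m=N^\eta,\qquad E=m^{10w},\qquad H=m^{\lceil A/\eta\rceil}.
\]
The \emph{thresholds} are $0$ and the powers $1,m,m^2,\dots,E^2H$. Their number $T$ is $O(w^2A/\eps)$. We choose $N_0$ so that $m\geq\max(3^{w+1},T^2,4d+1)$. At the price of a factor $m$, we round each $\lo_\gamma$ down and each $\hi_\gamma$ up to a threshold in $[1,H]$.

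A word $u$ defines a layered graph $G$. Its vertices are the pairs $(i,q)$ of a position and a state. There is an edge from $(i-1,p)$ to $(i,q)$ if the $i$-th letter leads from $p$ to $q$. A vertex $(i,q)$ is \emph{initial} if the $i$-th letter leads from an initial state to $q$, and \emph{final} if $q$ is final. Accepting runs on factors of $u$ correspond to paths from initial to final vertices.

A \emph{$\gamma$-vertex} is one whose state is in $Q_\gamma$. It has cost $H/\hi_\gamma$ if $\hi_\gamma$ is present. All other vertices have cost $0$. Positive costs are at least $1$, and a run that meets the upper bounds has cost at most $dH\leq mH$. In what follows, paths are concatenated by joining them with edges.

We first describe the annotation and the conditions (A1)--(A5) checked by $\cB$.

\paragraph{Lanes.}
The annotation assigns the \emph{levels} $1,\dots,w$ bijectively to the vertices of each layer. For each level $j$, it also partitions the positions into \emph{$j$-intervals}. The vertices of level $j$ over one $j$-interval form a \emph{lane}. Let $G_j$ be the subgraph induced by the levels $\geq j$, so that $G_{w+1}$ is empty.
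\begin{enumerate}
\item[(A1)] Every lane is a path.
\item[(A2)] No path in $G_j$ meets three $j$-intervals.
\end{enumerate}
A \emph{segment} is a subpath of a lane. A \emph{tour} of level $j$ is a path in $G_j$ whose ends lie on the same lane of level $j$. Its \emph{shadow} is the equivalent segment. A \emph{detour} of level $j$ is a path in $G_{j+1}$ that extends to a tour of level $j$ by adding one vertex at each end. Its \emph{base} is the segment of level $j$ over the positions of the detour. A tour of level $j$ is a concatenation of vertices of its lane and of detours of level $j$.

By (A2), a path in $G_j$ is a concatenation of at most two tours of level $j$ and at most three paths in $G_{j+1}$. Hence
\begin{equation}\label{eq:tours}
\text{every path is a concatenation of fewer than $3^w$ tours.}
\end{equation}

\paragraph{Costs.}
For each level $j$, threshold $t$ and positive vertex cost $p\leq t$, we put a ruler of period $m^2t/p$ on the positions whose vertex of level $j$ has cost $p$. A segment of level $j$ is \emph{$t$-light} if it has no vertex of cost above $t$, and at most one mark of each of the rulers for $j$ and $t$. There are at most $d$ of these. By Fact~\ref{fact:ruler}, if the rulers are $(N,\eta)$-correct, then for segments
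\begin{equation}\label{eq:light}
\text{cost}\leq t\quad\Longrightarrow\quad t\text{-light}\quad\Longrightarrow\quad\text{cost}\leq m^4t .
\end{equation}
A \emph{$t$-route} is a concatenation of at most $3^{w+1}$ $t$-light segments. Its cost is then at most $m^5t$.
\begin{enumerate}
\item[(A3)] For each threshold $t\leq EH$, if a detour is a $t$-route, its base is $m^5t$-light.
\end{enumerate}

\paragraph{Rewards.}
This part is repeated for each $\gamma$ that has a lower bound. The \emph{reward} of a path is its number of $\gamma$-vertices. The letters $c,c'$ denote thresholds in $[0,mH]$, the letters $r,r'$ thresholds in $[1,H]$, and $k$ a threshold in $[m^3,H]$.

For all $j$, $c$ and $r$, the annotation contains a set of positions $Y_{j,c,r}$, with a ruler of period $k/m^2$ on it for each $k$. A segment of level $i$ is a \emph{$(c,r)$-witness} if it is $Ec$-light and one of the following holds:
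\begin{enumerate}
\item[(i)] $r\leq E$ and the segment is a single $\gamma$-vertex;
\item[(ii)] the segment contains two marks of the ruler of period $k/m^2$ on $Y_{i,c',r'}$, for some $k,c',r'$ with $kc'\leq mc$ and $kr'\geq r/E$.
\end{enumerate}
A \emph{$(c,r)$-route} is an $Ec$-route in which one of the segments is a $(c,r)$-witness. The \emph{$(c,r)$-items} of level $j$ are the detours of level $j$ that are $(c,r)$-routes and, if $r=1$, the $\gamma$-vertices of level $j$ and cost at most $c$.
\begin{enumerate}
\item[(A4)] Every $(c,r)$-item of level $j$ has a position in $Y_{j,c,r}$.
\end{enumerate}

\paragraph{Colours.}
The annotation gives each edge a subset of $8w^2$ colours. Coloured paths are defined with $t=m^6EH$.
\begin{enumerate}
\item[(A5)] Every $EmH$-route is equivalent to a coloured path.
\end{enumerate}

Each condition is a conjunction of elementarily many statements of the form ``every factor accepted by $\mathcal N_1$ is accepted by $\mathcal N_2$''. Here $\mathcal N_1$ and $\mathcal N_2$ guess a path and count segments and marks up to fixed limits. They have elementary size, and they do not depend on $N$, since thresholds are handled through their exponents. So $\cB$ has the announced bounds.

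\paragraph{The automaton $\cD$.}
Let $r_\gamma=\max(1,\lo_\gamma/m)$. The automaton $\cD$ guesses a path across its input, from an initial to a final vertex, made of at most $3d+1$ parts. For each $\gamma$ with a lower bound, a separate part is an $(mH,r_\gamma)$-witness for $\gamma$. All other parts are coloured paths.

The automaton stores the current state of $\cC$, the number of parts, and the set of indices $\gamma$ already served. In a coloured path it stores a colour and the number of stretches. In a witness it stores $\gamma,i,k,c',r'$ and the numbers of marks, up to two, of at most $d+1$ rulers. This makes $(2^{d+1}wT)^{O(1)}$ states.

\paragraph{Proof of (F1).}
Fix an $(N,\eta)$-valid annotation.

\begin{claim}\label{cl:shadow}
If a tour of level $j$ has cost $x\leq mH$, its shadow has cost at most $m^{10(w-j)}x$.
\end{claim}

\begin{proof}
We use downward induction on $j$. Consider a detour of the tour, of cost $y$; there is none if $j=w$. Cut it into tours by \eqref{eq:tours}, and replace these by their shadows. By induction and \eqref{eq:light}, the result is a $t$-route, where $t$ is the least threshold that is at least $m^{10(w-j-1)}y$. Since $y=0$ or $y\geq1$, we have $t\leq m^{10(w-j-1)+1}y\leq EH$.

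This route is a detour with the same base. By (A3) and \eqref{eq:light}, the base has cost at most $m^9t\leq m^{10(w-j)}y$. The shadow consists of the bases and of the vertices of level $j$ of the tour, so the claim follows by summing.
\end{proof}

Consequently, if a path in $G_j$ of cost at most $c$ is cut into at most $3^{w+1}$ tours, their shadows form an equivalent $Ec$-route in $G_j$.

\begin{claim}\label{cl:reward}
Every path in $G_j$ of cost at most $c$ and reward at least $r$ is equivalent to a $(c,r)$-route in $G_j$.
\end{claim}

\begin{proof}
We again use downward induction on $j$. It suffices to find a subpath that is a tour whose shadow is a $(c,r)$-witness, and to apply \eqref{eq:tours} on both sides of it. If $r\leq E$, any $\gamma$-vertex of the path will do.

Assume $r>E$, and start from a subpath of reward exactly $\lceil r\rceil$. By \eqref{eq:tours}, one of its tours, say of level $i\geq j$, carries at least a fraction $1/m$ of its reward. Cut this tour into vertices of level $i$ and detours. Classify the pieces of positive reward by the least threshold $c'$ not below their cost and the greatest threshold $r'$ not above their reward. There are at most $T^2\leq m$ classes, so one class carries at least a fraction $1/m^2$ of the reward.

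If this class has fewer than $m^3$ members, one member carries at least a fraction $1/m^5$, and we start again from that member. During $w$ rounds its reward stays at least $r/m^{5w}>1$. So it is a detour, and the level increases. Within $w$ rounds we therefore reach a tour of some level $i$, and a class $(c',r')$ with at least $m^3$ members and total reward at least $r/m^{5w}$.

Let $k$ be the greatest threshold not above the number of members. Then $m^3\leq k\leq H$, and $kr'\geq r/m^{5w+2}\geq r/E$. Each member costs at least $c'/m$, so $kc'\leq mc$. Each member is equivalent to a $(c',r')$-item of level $i$; for detours this is the induction hypothesis in $G_{i+1}$. By (A4), the shadow has at least $k$ positions in $Y_{i,c',r'}$. Since $k>4m\cdot k/m^2$, Fact~\ref{fact:ruler} gives the two marks required in (ii).
\end{proof}

Consider now an accepting run on a factor that meets all the bounds. We cut it by the moving-knife rule \cite{DS61}. Scanning from the left, we end the current piece as soon as it has $\lceil\lo_\gamma/d\rceil$ $\gamma$-vertices for some $\gamma$ not yet served, and we declare this $\gamma$ served. The sets $Q_\gamma$ are disjoint, so every other unserved $\gamma'$ loses fewer than $\lo_{\gamma'}/d$ vertices to this piece. Hence all indices with a lower bound get served.

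By Claim~\ref{cl:reward}, the piece serving $\gamma$ is equivalent to an $(mH,r_\gamma)$-route. Such a route is a witness with an $EmH$-route, possibly absent, on each side. The remainder of the run is equivalent to an $EmH$-route. By (A5), all these $EmH$-routes can be replaced by coloured paths. So $\cD$ accepts the factor.

\paragraph{Proof of (F2).}
We construct an annotation in which all markings are canonical.

The lanes are chosen for $j=1,\dots,w$ in turn. The graph $G_j$ consists of the vertices not used so far. Starting from the first position not yet in a $j$-interval, the next lane is a longest path of $G_j$ starting in that layer, and a cheapest one among those. Maximality of the length gives (A2). Every segment of level $j$ is a cheapest path in $G_j$ between its ends. So a base costs no more than its detour, and (A3) follows from \eqref{eq:light}.

The sets $Y_{j,c,r}$ are chosen for $j=w,\dots,1$ in turn. This is possible because items of level $j$ refer only to the sets of higher levels. We repeatedly select a $(c,r)$-item that ends earliest among those lying entirely to the right of the items already selected. We let $Y_{j,c,r}$ be the set of last positions of the selected items. This gives (A4).

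The colours are given by Lemma~\ref{lem:colours}, which ensures (A5). Set $\Delta_j=E^{2(w+1-j)}$.

\begin{claim}\label{cl:honest}
In this annotation, every $(c,r)$-route in $G_j$ is equivalent to a path in $G_j$ of cost at most $\Delta_jc$ and reward at least $r/\Delta_j$.
\end{claim}

\begin{proof}
We use downward induction on $j$. The route has cost at most $m^5Ec$, so in case (i) the route itself is suitable.

In case (ii), the witness has a level $i\geq j$ and contains the last positions of at least $k/m^2$ selected $(c',r')$-items. Discard the first and the last of these items, and every second one of the others. Since $m\geq9$, at least $\lceil k/m^3\rceil$ items remain, and we keep exactly that many. They lie over positions strictly inside the witness, and no two are adjacent. So they can all be substituted into the witness at once.

Each of them is equivalent to a path in $G_j$ of cost at most $\Delta_{j+1}c'$ and reward at least $r'/\Delta_{j+1}$. This is clear for a vertex, and holds by induction for a detour. After substituting these paths, the cost is at most $m^5Ec+\Delta_{j+1}kc'\leq\Delta_jc$. The reward is at least $kr'/(m^3\Delta_{j+1})\geq r/\Delta_j$.
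\end{proof}

Suppose $\cD$ accepts a factor. Each coloured part costs at most $m^7EH\leq\Delta_1mH$. Each witness is a route with one segment, and we replace it using Claim~\ref{cl:honest}. We obtain an accepting run of cost at most $(3d+1)\Delta_1mH\leq m^2\Delta_1H$. It visits $Q_\gamma$ at most $m^2\Delta_1\hi_\gamma$ times and at least $\lo_\gamma/(m\Delta_1)$ times, whenever these bounds are present. Taking the initial rounding into account, the bounds hold up to a factor $m^3\Delta_1=m^{20w^2+3}=N^\eps$. This proves (F2), and Theorem~\ref{thm:filter}.\qed

\subsection{Complementing ruled automata}

\begin{lemma}\label{lem:grammar-filter}
Every counting grammar has an $\eps$-filter, with elementary bounds.
\end{lemma}

\begin{proof}
We treat the non-terminals in order. We maintain one ruled automaton and, for each symbol $X'$ already treated, an automaton $\cD_{X'}$ that forms an $\eps$-filter for $X'$ with it. Letters need no annotation.

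Consider a rule of the next non-terminal $X$, with language $K$. We build a counting automaton over the current annotated alphabet. It reads the concatenations $v_1\cdots v_n$ such that $\cD_{X_i}$ accepts $v_i$ for all $i$, for some $X_1\cdots X_n\in K$. It enters a state of $Q_{X_i}$ on the last letter of $v_i$, and is in no counted state otherwise. Its bounds are those of the rule. We apply Theorem~\ref{thm:filter} to it, add the new annotation and its conditions to the current ones, and keep the least $\eta$ and the greatest $N_0$. The automaton $\cD_X$ is the union of the automata obtained for the rules of $X$.

For (F1), a factor whose projection is in $L_0(X,N)$ splits according to a rule. By induction the pieces are accepted by the automata $\cD_{X_i}$. So the counting automaton has a run that meets its bounds, and $\cD_X$ accepts. For (F2), extend the annotation given by induction with those given by Theorem~\ref{thm:filter}. A factor accepted by $\cD_X$ then splits according to a rule at tolerance $\eps$, into pieces whose projections are in $L_\eps(X_i,N)$. So its projection is in $L_\eps(X,N)$.

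Each step takes the greatest number $s$ of states of the automata $\cD_{X'}$ to at most $(Bs)^c$, where $B$ is elementary and $c$ is an absolute constant. After $g$ non-terminals it is at most $B^{2^{O(g)}}$, which is elementary. All other bounds follow from Theorem~\ref{thm:filter}.
\end{proof}

\begin{theorem}\label{thm:complement}
For each ruled automaton $\cA$ and each $\eps$ there are a ruled automaton $\cB$ and parameters $\eta,N_0$, with elementary bounds, such that for all $N\geq N_0$,
\[
L_\eps(\cA,N)\cup L_0(\cB,N)=\alp^+\qquad\text{and}\qquad L_0(\cA,N)\cap L_\eta(\cB,N)=\emptyset .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:grammar} gives a grammar $\cG$ that $\eps$-approximates $\cA$ with some tolerance $\delta$. Take a $\delta$-filter for $\cG$, and add to its ruled automaton the condition that $\cD$ rejects the whole annotation. The first equality follows from (F2), and the second from (F1).
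\end{proof}

\subsection{From formulas to automata: the proof of Theorem~\ref{thm:rescale}}

We show by induction on the length of a scaled formula $\chi$ that it is $\eps$-approximated by a ruled automaton.

\smallskip\noindent\emph{Atoms.}
Monadic atoms and their negations are regular. So are cardinality atoms with $a<0$. For $a\geq0$, put a ruler of period $N^a$ on $X$. For $|X|\leq N^a$ require at most one mark, and for $|X|>N^a$ at least one. The canonical marking gives the first inclusion. The second holds with $\eta=\eps/2$ once $N^{\eta}\geq4$.

\smallskip\noindent\emph{Conjunction, disjunction and existential quantification.}
For $\wedge$, take the product of the annotations. For $\vee$, take their disjoint union. For $\exists X$, move the bit coding $X$ into the annotation.

\smallskip\noindent\emph{Universal quantification.}
Let $\chi=\forall X\,\xi$. The formula $\neg(\xi^\eps)$ has the length of $\xi$, and its relaxation by $\eps$ is $\neg\xi$. By induction and the existential case, there are $\cA$ and $\delta$ such that, at large $N$, every word violating $\chi^\eps$ is in $L_0(\cA,N)$, and every word in $L_\delta(\cA,N)$ violates $\chi$. Theorem~\ref{thm:complement}, applied to $\cA$ and $\delta$, gives a ruled automaton that $\eps$-approximates $\chi$.

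\smallskip
By Lemma~\ref{lem:grammar}, the sentence $\chi$ is therefore $\eps$-approximated by a grammar $\cG$, with some tolerance $\eta$. If $\chi$ is satisfiable at a large enough $N$, then $L_0(\cG,N)\neq\emptyset$. By Lemma~\ref{lem:pump}, $L_\eta(\cG,N')\neq\emptyset$ for all large enough $N'$, and so $\chi^\eps$ is satisfiable at $N'$. We have composed $O(\ell)$ constructions with elementary bounds, starting from exponents of absolute value at most $A+\ell$. So it suffices that $N,N'\geq\exp_{\kappa\ell}(A+1/\eps)$ for an absolute constant $\kappa$.\qed

\section{Realisable exponents}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. We write a sentence, over words carrying real values, whose models compute lower approximations to a given real. An error $\sigma$ in the values lets a model overshoot by only $O(\sigma)$. We then code the values by lengths of blocks, in such a way that an error costs at least as much as it gains.

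\subsection{Valued words}

A \emph{valued word} is a word whose positions $c$, called \emph{entries}, also carry reals $v(c)\in[0,1]$. Its first entry is denoted by $o$. A \emph{valued sentence} is a monadic sentence with extra atoms $\sum_in_iv(c_i)\leq q$, where $n_i,q\in\mathbb Z$, which occur only positively. Equalities are pairs of such atoms. For $\sigma\geq0$, a \emph{$\sigma$-model} is a valued word that satisfies the sentence when each $q$ is replaced by $q+\sigma$.

We use the classical fact that higher-order logic defines every language decidable in elementary time \cite{HS91,HT06}. After coding tuples by sets, it reads as follows. For a word of length $j$, let $V_0=\{1,\dots,j\}$ and $V_{i+1}=\mathcal P(V_i)$. For each such language and all large $h$, there is a first-order sentence over $(V_0,\dots,V_h)$ that defines the language. It uses membership, and the order and letters on $V_0$.

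\begin{lemma}\label{lem:valued}
Let $\tau\in[1,2]$ be elementary and let $k\geq1$. There is a valued sentence $\xi$ such that:
\begin{enumerate}
\item[(a)] it has $0$-models with $v(o)$ arbitrarily close to $\tau/250$;
\item[(b)] for all large $n$ and all $\sigma$, every $\sigma$-model with at most $n$ entries satisfies
\[
v(o)\leq\frac{\tau}{250}-\frac1{250\log^{(k)}n}+\frac\sigma5 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In elementary time we can compute a non-decreasing sequence of numbers $\rho_j\in2^{-j}\mathbb Z$, with $\rho_0=0$ and $\tau-1-2^{1-j}\leq\rho_j\leq\tau-1$. Put $b_j=1+2^j(\rho_j-\rho_{j-1})$. Then $b_j\in\{1,\dots,5\}$ and $\tau=\sum_{j\geq1}b_j2^{-j}$. The language $P$ of the words $b_1\cdots b_j$ is decidable in elementary time. Fix $h>k$ and a sentence over $(V_0,\dots,V_h)$ that defines it.

The sentence $\xi$ says that the word begins with suitably labelled entries $o,d_1,s_1,\dots,d_J,s_J$, for some $J\geq1$. The label of $s_i$ includes a digit $b'_i\in\{1,\dots,5\}$. The sentence requires
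\[
2v(d_1)=1,\qquad2v(d_{i+1})=v(d_i),\qquad10v(s_i)\leq b'_i+5v(s_{i+1}),\qquad50v(o)\leq v(s_1),
\]
where the term $5v(s_{J+1})$ is omitted. It also requires that, for each $j\leq J$, some factor is a certificate for $j$, in the following sense.

Say that an entry $c$ \emph{has name $i$} if $v(c)=v(d_i)$. A term of rank $0$ is an entry, with a special label, that has some name $i\leq j$. A term of rank $r+1$ is a list of terms of rank $r$, between brackets labelled $r+1$. A certificate is a list of terms of ranks $0,\dots,h$.

Suppose that no entry has two names $\leq j$. Then terms denote elements of $V_0,\dots,V_h$. Equality and membership between these elements are definable from names, by extensionality. The negation of ``$c$ has name $i$'' is written positively, as ``$c$ has a name $\leq j$ other than $i$''. We require that all names $\leq j$ occur, and that in each positive rank the denoted sets include $\emptyset$ and are closed under adding a denoted element of the preceding rank. Then all of $V_0,\dots,V_h$ is denoted. Lastly, we require that the sentence defining $P$ holds for $b'_1\cdots b'_j$, with its quantifiers ranging over terms. Thus, when names are unique, a certificate proves that $b'_i=b_i$ for all $i\leq j$, and it has at least $\exp_h(j)$ entries.

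For (a), take $b'_i=b_i$, make all the displayed inequalities tight, and append the certificates. Then $v(d_i)=2^{-i}$, all values lie in $[0,1]$, and $v(o)=\sum_{i\leq J}b_i2^{-i}/250$.

For (b), consider a $\sigma$-model. By induction, $|v(d_i)-2^{-i}|\leq\sigma$. So an entry with name $i$ has its value within $2\sigma$ of $2^{-i}$. Let $j$ be the greatest index in $\{1,\dots,J\}$ with $2^{-j}>4\sigma$, or $0$ if there is none. Names $\leq j$ are unique. Hence $b'_i=b_i$ for $i\leq j$, and $2^j\leq\log^{(k)}n$.

The inequalities on the entries $s_i$ give $v(s_1)\leq\frac15\sum_{i\leq J}b'_i2^{-i}+\sigma/5$. The terms with $i\leq j$ contribute at most $(\tau-2^{-j})/5$, since all digits of $\tau$ are positive. If $j<J$, the other terms contribute at most $2^{-j}\leq8\sigma$. Therefore $50v(o)\leq(\tau-2^{-j})/5+10\sigma$, which gives (b).
\end{proof}

\subsection{Sums of products}

Consider words that are cut into \emph{rows} by a separator letter. For sets of positions $X_1,\dots,X_p$, let $x_i(R)$ be the number of elements of $X_i$ in the row $R$.

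\begin{lemma}\label{lem:large}
There is a formula $\Lrg_p(S,X_1,\dots,X_p)$, where $S$ is a set of rows, whose negation is a cost monadic formula and such that, for all $N\geq2$:
\begin{enumerate}
\item[(a)] if it holds, then $\sum_{R\in S}\prod_ix_i(R)>N^p$;
\item[(b)] if it fails, then $\sum_{R\in S}\prod_i\min(x_i(R),N)\leq(8N\log_2N)^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula guesses a non-empty subset of $S$, and nested partitions of this subset into groups of consecutive rows. The groups of stage $0$ are single rows, and there is one group of stage $p$. It requires that, for each group of stage $i\geq1$ and each choice of one row in each of its subgroups of stage $i-1$, the chosen rows together contain more than $N$ elements of $X_i$.

For (a), we show by induction that the sum of $x_1\cdots x_i$ over a group of stage $i\geq1$ exceeds $N^i$. Indeed, this sum is at least $N^{i-1}$ times the sum, over the subgroups, of the least value of $x_i$ in the subgroup.

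For (b), classify the rows with non-zero product by the powers of two $t_i$ such that $t_i\leq\min(x_i,N)<2t_i$. There are at most $(2\log_2N)^p$ classes. Let $n_i=\lfloor N/t_i\rfloor+1\leq2N/t_i$. A class with at least $\prod_in_i$ rows would make the formula true, using $n_i$ subgroups at stage $i$. So each class contributes at most $(4N)^p$.
\end{proof}

\subsection{Coding values by lengths: the proof of Theorem~\ref{thm:sharp}}

Fix an elementary $\tau\in[1,2]$, an integer $k\geq2$, and the sentence $\xi$ constructed in Lemma~\ref{lem:valued}. We first realise the exponent $\theta_0=1+\tau/13000$.

A word is \emph{well formed} if it is a non-empty sequence of rows, each of which codes a non-empty sequence of entries. An entry $c$ is coded by its label, followed by two blocks of two special letters, of lengths $x(c)\geq1$ and $\bar x(c)\geq1$. The intended lengths are $N^{v(c)}$ and $N^{1-v(c)}$.

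Write each extra atom of $\xi$ as $\sum_in_iv(c_i)-\sum_jn'_jv(c'_j)\leq q_0$, with positive $n_i$ and $n'_j$. Replace it by the \emph{test}
\[
\prod_ix(c_i)^{n_i}\prod_j\bar x(c'_j)^{n'_j}\leq N^q,\qquad\text{where }q=q_0+\sum_jn'_j .
\]
By inspection of $\xi$, we have $q\geq0$ and $\sum_jn'_j\leq5$, and there are at most $51$ factors. Add the test $(x(c)\bar x(c))^2\leq N^2$ for every entry $c$. Call the resulting property of a row $\hat\xi$.

\paragraph{The sentence $\varphi$.}
We translate $\hat\xi$ into a cost monadic formula $\xi^*(S)$, which evaluates it on all rows of $S$ in parallel. Set quantifiers and conjunctions are unchanged. A first-order variable becomes a choice of one entry in each row. A monadic atom, or its negation, must hold in every row of $S$. A disjunction guesses a partition of $S$ into two parts, one for each disjunct. A test with right-hand side $N^q$ becomes $\neg\Lrg_{51+q}(S,\dots)$, whose arguments are the relevant blocks, padded with sets having one position in each row.

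The sentence $\varphi$ says that the word is well formed, that there are at most $N^{51}$ rows, that each row has at most $N$ entries, that each block has length at most $N$, and that $\xi^*$ holds for the set of all rows. Here $|X|\leq N^s$ is expressed, for integers $N$, by cutting $X$ into at most $N$ consecutive parts of size at most $N^{s-1}$.

Under these size conditions, the translation has two properties.
\begin{enumerate}
\item[(T1)] If all rows of $S$ satisfy $\hat\xi$, then $\xi^*(S)$ holds.
\item[(T2)] If $\xi^*(S)$ holds and $B\geq1$, then all but $O(N^{51}(\log N)^{O(1)}/B)$ rows of $S$ satisfy $\hat\xi$ with each $N^q$ replaced by $BN^q$.
\end{enumerate}
Both are proved by induction on subformulas. For a test they follow from Lemma~\ref{lem:large}(a) and (b) respectively. In (T2), the numbers of exceptional rows add up at a Boolean connective. At a universal quantifier, we choose a counterexample in every exceptional row at once, and apply the induction hypothesis to this choice. The other cases are immediate.

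\paragraph{The sentence $\psi$.}
It is the negation of the following statement. The word is well formed and, for every choice of one entry $c$ in each row, $\Lrg_{52}$ holds on the set of all rows for the factors $x(c),\bar x(c),x(o),1,\dots,1$. This negation is a cost monadic sentence. Write $F=F_{\varphi,\psi}$.

\paragraph{Lower bound.}
Fix a $0$-model of $\xi$ with $v(o)>0$. For a large integer $n$, take $n^{51}$ copies of the row with $x(c)=\lfloor n^{v(c)}\rfloor$ and $\bar x(c)=\lfloor n^{1-v(c)}\rfloor$. By (T1), this word satisfies $\varphi$ at $n$. Every sum examined by $\psi$ is at least $n^{52+v(o)}/8$. Fix $\beta$ with $1\leq\beta<1+v(o)/52$. By Lemma~\ref{lem:large}(b), $\psi$ fails at $n^\beta$ once $n$ is large. With Lemma~\ref{lem:valued}(a), we get $\liminf\log_nF(n)\geq\theta_0$.

\paragraph{Upper bound.}
Let a word satisfy $\varphi$ at a large integer $n$, and violate $\psi$ at $M\geq2$. We write $\omega$ for terms that are $O(\log\log n/\log n)$, uniformly in the word. For each row, let $y=\min_cx(c)\bar x(c)$ and $z=x(o)$. By Lemma~\ref{lem:large}(a), the sum of $yz$ over the rows exceeds $M^{52}$.

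Classify the rows by $\lfloor\log_2y\rfloor$ and $\lfloor\log_2z\rfloor$. Among these $O(\log^2n)$ classes, take one with the largest contribution. It has $n^{51-e_2}$ rows, for some $e_2\geq0$. By (T2), one of its rows satisfies $\hat\xi$ relaxed by a factor $n^{e_2+\omega}$. For this row, put $y=n^{1-e_1}$, $e=e_1+e_2$ and $v(c)=\log_nx(c)$. Then
\begin{equation}\label{eq:M}
52\log_nM\leq52-e+v(o)+\omega .
\end{equation}
The added test gives $-2e_1\leq e_2+\omega$, that is, $e_2\leq2e+\omega$. Moreover $\log_n\bar x(c)\geq1-e_1-v(c)$ for every entry. So the values $v$ form a $\sigma$-model of $\xi$, with
\[
\sigma=e_2+5\max(e_1,0)+\omega\leq5e+\omega .
\]
When we substitute Lemma~\ref{lem:valued}(b) into \eqref{eq:M}, the terms in $e$ cancel, and
\[
\log_nM\leq\theta_0-\frac1{13000\log^{(k)}n}+\omega .
\]
Since $k\geq2$, the term $\omega$ is negligible. Hence $\varphi$ dominates $\psi$ with exponent $\theta_0$, and $\log_nF(n)\leq\theta_0-\Omega(1/\log^{(k)}n)$.

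\paragraph{The general case.}
Let $\theta>0$ be elementary. Choose positive integers $s$ and $t$ such that $\theta t/s=1+\tau/13000$ with $\tau\in[1,2]$. Then $\tau$ is elementary. Apply the construction with $k+1$ in place of $k$, and replace $N$ by $N^s$ in $\varphi$ and by $N^t$ in $\psi$. The optimal correction becomes $\lceil F(n^s)^{1/t}\rceil$. It has exponent $\theta$, and it is at most $n^{\theta-1/\log^{(k)}n}$ for large $n$. Finally, the exponent $0$ is obtained by taking for $\psi$ a valid monadic sentence.\qed

\section{On the role of approximation}\label{sec:conclusion}

Cost functions identify all bounds that differ by a correction function. Theorem~\ref{thm:main} shows that, over finite words, the whole logic can be analysed at a much finer resolution, namely up to factors $n^{o(1)}$. At this resolution even the positivity restriction can be dropped (Corollary~\ref{cor:gap}). Theorem~\ref{thm:sharp} shows that such factors cannot be avoided: an optimal correction need not be within a polylogarithmic factor of any power of $n$.

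We have used Theorem~\ref{thm:colcombet} only to recognise dominations and to know that their exponents are finite. We have not tried to optimise the number of exponentials needed for a given quantifier alternation. Nor do we treat trees, where corrections need not be polynomial: the size of a binary tree can be exponential in its height.

\end{document}
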